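\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\rk{{\rm rk}\,}
\def\NS{{\rm NS}}
\def\Alt{\mathfrak{A}}
\def\pf{\noindent{\bf Proof:\ }}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The finite symplectic groups of K3 surfaces\\ in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the finite groups which act symplectically on a K3 surface in odd characteristic $p$; the cases $p=3$ and $p=5$ were open. For $p\geq 5$, each such group acts on the superspecial K3 surface. For $p=3$ there are exactly three further groups.
\end{abstract}

\section{Introduction}

A \emph{K3 surface} $X$ over an algebraically closed field $k$ carries a nowhere vanishing $2$-form, unique up to scalars. A group action on $X$ is \emph{symplectic} if it fixes this form. All actions on surfaces in this note are faithful. If $k$ has characteristic $p>0$, then $X$ either has finite \emph{height} $h\leq 10$ or is \emph{supersingular}. In the second case the N\'eron--Severi lattice $\NS(X)$ has rank $22$ and determinant $-p^{2\sigma}$, where $1\leq\sigma\leq 10$ is the \emph{Artin invariant}. The unique surface with $\sigma=1$ is called \emph{superspecial}.

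We name groups as in the Atlas~\cite{Atlas}, so that $n$ is cyclic of order $n$ and $D_{2n}$ is dihedral of order $2n$. Alternating and symmetric groups are written $\Alt_n$ and $\mathfrak{S}_n$. Our main result is the following.

\begin{thm}\label{main}
Let $k$ have odd characteristic $p$. A finite group $G$ acts symplectically on some K3 surface over $k$ if, and only if, one of the following holds:
\begin{itemize}
\itemsep0em
\item[(a)] $G$ acts symplectically on the superspecial K3 surface over $k$;
\item[(b)] $p=3$ and $G$ is isomorphic to $15$, $3\times D_8$ or $3\times D_{10}$.
\end{itemize}
In characteristic $3$, the groups in (b) act symplectically only on surfaces of height~$2$.
\end{thm}

The groups in (a) were determined by Ohashi and Sch\"utt~\cite{OS}. The answer is therefore explicit, and it is displayed in Table~\ref{groups} in Section~\ref{final}. The two new cases read as follows.

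\begin{cor}\label{list}
The finite groups acting symplectically on K3 surfaces in characteristic $5$ are the subgroups of
$$U_3(5),\qquad \Alt_8,\qquad 2^4{:}(3\times\Alt_5){:}2.$$
In characteristic $3$ they are the subgroups of
$$U_4(3),\qquad 2^2.\Alt_{4,4},\qquad 2^4{:}\mathfrak{S}_{3,3},\qquad 3\times D_8,\qquad 3\times D_{10}.$$
\end{cor}

For supersingular surfaces we obtain a more precise statement.

\begin{thm}\label{descent}
Let $p$ be odd. A finite group which acts symplectically on a supersingular K3 surface of Artin invariant $\sigma$ does so on every supersingular K3 surface of Artin invariant at most $\sigma$.
\end{thm}

\medskip

Over the complex numbers, Mukai~\cite{Mukai} showed that the finite symplectic groups are the subgroups of the Mathieu group $M_{23}$ with at least five orbits on $24$ letters. Kond\=o~\cite{Kondo} gave a proof based on lattices. In characteristic $p$, Dolgachev and Keum~\cite{DK1} showed that symplectic groups of order prime to $p$ still lie in $M_{23}$, and that $p$ can divide the order only if $p\leq 11$. They treated $p=11$ in~\cite{DK2}. Ohashi and Sch\"utt~\cite{OS} completed the classification for $p\geq 11$ and for the superspecial surface, leaving open wild actions on the other surfaces for $p\leq 7$. Wang and Zheng bounded the $p$-part of $|G|$ on supersingular surfaces~\cite{WZ1}, and recently settled $p=7$, together with the possible heights and Artin invariants~\cite{WZ2}. We know of no earlier classification for $p=3$ or $p=5$.

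\medskip

Our method comes from the classification by H\"ohn and Mason~\cite{HM} of the fixed-point sublattices of the Leech lattice $\Lambda$. A group fixing a coset of $2\Lambda$ permutes the short vectors in that coset. H\"ohn and Mason use this to obtain an alternative: either the short vectors are essentially unique, or they form a frame and the group is monomial. We apply this idea to the cosets of $\NS(X)$ in its dual, all of which are fixed by a symplectic group. The short vectors in an isotropic coset again form a frame. Either the Artin invariant can be lowered, or the group has a normal subgroup which is a linear code on that frame. Comparing the frames of different cosets shows that the second possibility almost never holds for all cosets at once.

The closest earlier work is~\cite{WZ1}. There the action is extended to an overlattice of Artin invariant $1$, the roots which appear are studied as \emph{$p$-root pairs}, and the intersection with the Weyl group is shown to be a $p$-group. We enlarge the lattice by one coset at a time and use the freedom in the choice of this coset. For finite height we use the action on the formal Brauer group, following Jang~\cite{Jang} and, for $p=7$, Wang and Zheng~\cite{WZ2}.

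We rely on the table in~\cite{HM}, but make no new computer calculation. For $p=3$, the crystalline Torelli theorem is taken from the preprint of Bragg and Lieblich~\cite{BL}. Characteristic $2$ remains open.

\medskip

Section~\ref{prelim} collects the results that we quote. Section~\ref{frames} introduces the frames, and Section~\ref{proofdescent} proves Theorem~\ref{descent}. Surfaces of finite height are treated in Section~\ref{height}. In Section~\ref{final} we construct the three new groups and finish the proof of Theorem~\ref{main}.

\section{Leech pairs and supersingular lattices}\label{prelim}

From now on $p$ is an odd prime. Lattices are even and nondegenerate, and a \emph{root} is a vector of norm $(v,v)=2$. For a lattice $L$ we write $A_L=L^*/L$ for the discriminant form, $\ell(L)$ for the minimal number of generators of $A_L$, and $\ell_q(L)$ for that of its $q$-part. The group of isometries acting trivially on $A_L$ is $O_0(L)$. For $G\subseteq O(L)$, the invariant lattice is $L^G$ and the coinvariant lattice is $L_G=(L^G)^\perp$. We use the gluing theory of~\cite{Nikulin} freely.

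Milgram's formula states that
$$\sum_{a\in A_L}e^{\pi i(a,a)}=|A_L|^{1/2}\,e^{\pi i\,{\rm sign}(L)/4}.$$
It defines the signature modulo $8$ of a discriminant form. A nondegenerate quadratic space of even dimension over $\F_p$ has signature $0$ if it is split, and signature $4$ otherwise.

Let $K\subseteq L$ be a primitive sublattice. The orthogonal projection $L^*\to K^*$ is onto. It follows that each element of $O_0(K)$ extends, by the identity on $K^\perp$, to an element of $O_0(L)$. It also follows that a group $G\subseteq O_0(L)$ acts trivially on $A_{L_G}$. We set
$$I(K)=(L^*\cap \Q K)/K.$$
This is a subgroup of both $A_K$ and $A_L$, and the two forms agree on it.

\smallskip

A \emph{Leech pair} $(S,G)$ consists of a positive-definite lattice $S$ without roots and a group $G\subseteq O_0(S)$ with $S^G=0$. The next result originates in~\cite{GHV}. Complete proofs are in~\cite[Cor.~4.19]{MM} for $\rk S\leq 21$, and in~\cite{Zheng} in general.

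\begin{thm}\label{embed}
If $(S,G)$ is a Leech pair with $\rk S+\ell(S)\leq 24$, then $G$ acts on $\Lambda$ with $\Lambda_G\cong S$.
\end{thm}

In this situation $O_0(S)$ is the pointwise stabilizer of $\Lambda^G$, and so it is one of the $290$ entries in~\cite[Table~1]{HM}. We refer to these entries by number. Put $\alpha=\rk\Lambda^G-\ell(S)$. By~\cite[Section~4]{HM}, if $\alpha\geq 2$ then $O_0(S)$ is a subgroup of $M_{23}$; it has $\rk\Lambda^G$ orbits on the $24$ letters.

\begin{lem}\label{small}
Let $(S,G)$ be a Leech pair with $G\neq 1$.
\begin{itemize}
\itemsep0em
\item[(a)] If $\rk S\leq 11$, then $|G|=2$ and $\rk S=\ell_2(S)=8$.
\item[(b)] If $G$ is an elementary abelian $p$-group and $\rk S=(p-1)m$, then $|A_S|$ divides $p^m$.
\item[(c)] If $|G|=3$ and $\rk S=12$, then $O_0(S)=G$ and $A_S$ is a non-split space of dimension $6$ over $\F_3$.
\item[(d)] If $G\cong 3^2$ and $\rk S=16$, then $A_S\cong(\Z/3)^4\times\Z/9$.
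\end{itemize}
\end{lem}
\pf In (b), $A_S$ is a quotient of $H_0(G,S^*)$. The module $S^*$ has a filtration whose $m$ quotients are $\Z[\zeta_p]$-modules of rank one, and $H_0$ of each quotient has order $p$. This proves (b). Theorem~\ref{embed} now applies in (a), (c) and (d). The only entries with the required rank and group order are nos.~2, 4 and 15 respectively. \qed

\medskip

Let $N_\sigma$ be the lattice of signature $(21,1)$ with $A_{N_\sigma}\cong(\Z/p)^{2\sigma}$. It is unique, and it is isometric to $\NS(X)(-1)$ for each supersingular K3 surface $X$ of Artin invariant $\sigma$~\cite{RS}. Its discriminant form is non-split by Milgram's formula. We call a finite group $G\subseteq O_0(N_\sigma)$ \emph{admissible} if its coinvariant lattice is positive-definite and has no roots.

The following combines the crystalline Torelli theorem (\cite{Ogus2} for $p\geq5$, \cite[Thm.~5.1.9]{BL} for $p=3$) with Nygaard's description of symplectic automorphisms~\cite{Nygaard}. See~\cite[Prop.~1.1 and Section~3]{WZ1}.

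\begin{thm}\label{torelli}
Let $X$ be a supersingular K3 surface of Artin invariant $\sigma$. A finite group acts symplectically on $X$ if, and only if, it is isomorphic to an admissible subgroup of $O_0(N_\sigma)$.
\end{thm}

\begin{thm}[\cite{OS}]\label{OSthm}
For $p\leq 11$, the finite groups acting symplectically on the superspecial K3 surface are the subgroups of the groups in the middle column of Table~\ref{groups}. For $p=3$, each of them lies in $M_{23}$ or in $U_4(3)$. For every odd $p$, all subgroups of $M_{23}$ with at least five orbits act symplectically on this surface.
\end{thm}

\section{Frames in the N\'eron--Severi lattice}\label{frames}

In this section and the next, $N=N_\sigma$ with $\sigma\geq 2$, and $G\subseteq O_0(N)$ is admissible. We put
$$S=N_G,\qquad F=N^G,\qquad V=\Q S.$$
For each subgroup $H\subseteq G$, the pair $(N_H,H)$ is a Leech pair.

Let $x\in A_N$ be nonzero and isotropic. Adjoining the coset $x$ to $N$ gives a lattice $N_x\cong N_{\sigma-1}$, and $G\subseteq O_0(N_x)$. The \emph{frame} of $x$ is the finite $G$-invariant set
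$$R_x=\{r\in x\cap V\mid (r,r)=2\}.$$
By a \emph{cycle} we mean a set of vectors isometric to $\{e_i-e_{i+1}\mid i\in\Z/p\}$, where the $e_i$ are orthonormal.

\begin{lem}\label{cycles}
The frame $R_x$ is the union of $n_x\geq 0$ mutually orthogonal cycles. They generate the root system of $N_x\cap V$, which therefore has type ${\sf A}_{p-1}^{n_x}$.
\end{lem}
\pf Distinct $r,r'\in R_x$ differ by a nonzero vector of $S$, so $(r,r')\leq 0$. As $x\neq -x$, we get $(r,r')\in\{0,-1\}$. Join $r$ and $r'$ if $(r,r')=-1$.

The sum of all elements of $R_x$ lies in $V^G=0$. The connected components are mutually orthogonal, so each of them has sum zero. Pairing this sum with a vertex shows that every vertex has degree $2$. Hence each component is an $n$-gon with $nx=0$, and so $p\mid n$. If $n>p$, then the sum of $p$ consecutive vertices would be a root of $S$. Thus $n=p$.

Any root of $N_x\cap V$ lies in $R_{jx}$ for some $j\not\equiv 0 \pmod p$, and hence in a cycle of $R_{jx}$. Choose $0<i<p$ with $ij\equiv1\pmod p$. The sums of $i$ consecutive vertices of that cycle form a cycle of $R_x$, which generates the same lattice. \qed

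\medskip

Let $V_x$ be the span of $R_x$, let $W_x\subseteq O_0(N_x)$ be the group generated by the reflections in $R_x$, and put
$$P_x=G\cap W_x .$$
The objects $n_x$, $V_x$ and $P_x$ depend only on the line spanned by $x$. An element of $W({\sf A}_{p-1})=\mathfrak{S}_p$ which preserves a cycle rotates it. So $P_x$ is a normal subgroup of $G$ which we may regard as a linear code in $\F_p^{\,n_x}$. A word $g$ of weight $m$ has $\rk N_g=(p-1)m$.

The next result plays the role of the alternative in~\cite[Prop.~3.1]{HM}.

\begin{prop}\label{alternative}
The group $G/P_x$ is isomorphic to an admissible subgroup of $O_0(N_{\sigma-1})$.
\end{prop}
\pf The group $G$ normalizes $W_x$. Let $\overline G$ be the stabilizer in $W_xG$ of a Weyl chamber in $V_x\otimes\R$. Then $\overline G\cong W_xG/W_x\cong G/P_x$, and $\overline G\subseteq O_0(N_x)$. This group fixes $F$ and the Weyl vector of the chamber. Its coinvariant lattice thus lies in $N_x\cap V$ and is orthogonal to the Weyl vector. By Lemma~\ref{cycles} it contains no root. \qed

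\medskip

There is a second way to lower $\sigma$, which leaves $S$ unchanged.

\begin{lem}\label{reglue}
Assume that $I(S)=A_N$. Then $A_S\cong A_N\oplus A_F(-1)$. If in addition $F\otimes\Z_p$ contains a unimodular hyperbolic plane, then $G$ is isomorphic to an admissible subgroup of $O_0(N_{\sigma-1})$.
\end{lem}
\pf Since $I(S)$ is nondegenerate, $A_S=I(S)\oplus I(S)^\perp$. The summand $I(S)^\perp$ is the image of $N$ under the projection to $V$, and so it is glued to a subgroup of $A_F$. The equation $|A_S|\,|A_F|=|A_N|\,|I(S)^\perp|^2$ shows that this subgroup is all of $A_F$.

Now let $f,f'$ be an isotropic basis of the hyperbolic plane. Replacing $f$ by $pf$ defines a sublattice $F'\subset F$ of index $p$ with $A_{F'}\cong A_F\oplus u$, where $u$ is the hyperbolic plane over $\F_p$. As $\sigma\geq2$, we can write $A_N\cong A'\oplus u$. Glue $S$ to $F'$ along all of $A_{F'}$. The result has signature $(21,1)$ and discriminant form $A'$, so it is $N_{\sigma-1}$. It contains $S$ primitively, and $G$ extends to it by the identity on $F'$. \qed

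\section{Descent of the Artin invariant}\label{proofdescent}

By Theorem~\ref{torelli} and induction, Theorem~\ref{descent} is a consequence of the following.

\begin{prop}\label{step}
The group $G$ is isomorphic to an admissible subgroup of $O_0(N_{\sigma-1})$.
\end{prop}

\pf Suppose that it is not. By Proposition~\ref{alternative}, $P_x\neq1$ for every nonzero isotropic $x\in A_N$. By Lemma~\ref{small}(a), a nonzero word of $P_x$ has weight at least $12/(p-1)$. In particular $n_x\geq 12/(p-1)$. The isotropic vectors span $A_N$, so $I(S)=A_N$, and Lemma~\ref{reglue} gives
\begin{equation}\label{noU}
|A_S|=|A_N|\,|A_F|,\qquad F\otimes\Z_p\ \hbox{contains no unimodular hyperbolic plane.}
\end{equation}
Recall that every unimodular $\Z_p$-lattice of rank at least $3$ contains such a plane.

Fix a nondegenerate non-split subspace $B\subseteq A_N$ of dimension $4$. We call its $p^2+1$ isotropic lines \emph{points}, and represent them by vectors. Distinct points are never orthogonal, and any $p^2$ points span $B$.

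\paragraph{Step 1: The size of a frame.}
Let $x\neq y$ be points and let $s\in R_y$. Let $w=\sum w_ie_i$, with $\sum w_i=0$, be the projection of $s$ to the span of one cycle of $R_x$. We have $w_i-w_{i+1}\equiv(x,y)\pmod\Z$. So the differences $w_i-w_j$, $i\neq j$, are nonzero multiples of $1/p$. Ordering the $w_i$ by size, we find
\begin{equation}\label{proj}
(w,w)=\frac1p\sum_{i<j}(w_i-w_j)^2\ \geq\ \frac{p^2-1}{12p}.
\end{equation}
Since $(s,s)=2$, this gives $n_x\leq 24p/(p^2-1)$. Thus $n_x\leq 9$ for $p=3$, $n_x\leq5$ for $p=5$, and $n_x\leq3$ for $p\geq7$. Since $w\neq0$ for each cycle, we also obtain:
\begin{equation}\label{moves}
\hbox{a nontrivial element of $P_x$ fixes no vector of $R_y$.}
\end{equation}

\paragraph{Step 2: The cases $(p,n_x)=(3,9)$ and $(5,5)$ do not occur.}
In these cases $R_y\subset V_x$ for every point $y\neq x$, and equality holds in~(\ref{proj}) for each cycle. Put
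$$L=N\cap V_x,\qquad M=N_x\cap V_x,$$
and let $Q\subseteq M$ be the root lattice. Two distinct elements of $R_y$ differ by a vector of $L$. The projection of this vector to the span of some cycle is nonzero, and its norm is at most $(p^2-1)/3p<2$. So the two elements are incongruent modulo $Q$. Hence $[M:Q]$ is a power of $p$ which is at least $pn_y$, and therefore at least $27$ for $p=3$ and $25$ for $p=5$.

Now $\det L=p^{n_x+2}/[M:Q]^2$, while $B\subseteq I(L)\subseteq A_L$. This is impossible for $p=5$. For $p=3$ it forces $\det L=3^5$ and $A_L=B\oplus\Z/3$.

The group $G$ acts trivially on $B$, and by a character $\epsilon:G\to\{\pm1\}$ on $\Z/3$. The lattice $L'=S\cap L^\perp$ has rank at most $3$. Let $g\in\ker\epsilon$. Then $g|_L\in O_0(L)$ extends by the identity on $L^\perp$ to some $g_1\in O_0(N)$. The coinvariant lattice of $g_1^{-1}g$ lies in $L'$, so $g=g_1$ by Lemma~\ref{small}(a). Thus $\ker\epsilon$ acts trivially on $L^\perp$. If $\epsilon$ is trivial, then $S=L$. In this case $F$ has rank $4$ and $|A_F|\leq3$, which contradicts~(\ref{noU}).

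So $\epsilon$ is nontrivial. As $S^G=0$, the group $G$ acts on $L'$ through $\epsilon$. The kernel of the projection $S^*\to L^*$ consists of vectors $v$ with $2v=v-gv\in S$, where $\epsilon(g)=-1$. Hence the $3$-part of $A_S$ is a quotient of $A_L$ on which $G$ acts trivially, and it has order at most $3^4$. By~(\ref{noU}), $F$ is unimodular at $3$, and so $\rk F\leq2$.

At every prime other than $3$, the lattice $L^\perp$ is unimodular, and $F$ and $L'$ are the eigenlattices of an involution on it. Therefore $\det F=-2^c$ and $\det L'=2^c3^b$ with $c\leq\rk F$. If $\rk F=2$, then $\det F$ is $-1$ or $-4$ because $F$ is even. Then $F\otimes\Z_3$ is hyperbolic, contradicting~(\ref{noU}).

If $\rk F=1$, then $\rk L'=3$. The group $S/(L\oplus L')$ embeds in $A_L$ and $G$ acts on it through $\epsilon$, so its order is at most $3$. Comparing determinants gives $5+b\leq 4+2$. Thus $\det L'\leq6$. By Hermite's inequality, $L'$ has minimal norm at most $12^{1/3}<4$. This produces a root in $S$, which is again a contradiction.

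\paragraph{Step 3: The case $p\geq5$.}
We now have $n_x\leq4<p$ for all points $x$. Choose a point $y$ and $1\neq g\in P_y$, and let $x$ be any other point. The element $g$ has order $p$, so it stabilizes each cycle of $R_x$. By~(\ref{moves}) it rotates each of them nontrivially. Hence $R_x\subset\Q N_g$, and so $B\subseteq I(N_g)\subseteq A_{N_g}$.

The weight of $g$ is at most $4$. By Lemma~\ref{small}(b) it is equal to $4$, and $A_{N_g}=B$. But $N_g$ is definite of rank $4(p-1)\equiv0\pmod 8$, whereas $B$ has signature $4$. This proves the proposition for $p\geq5$.

\medskip

For the remaining steps $p=3$. The cycles are triangles, and $6\leq n_x\leq8$ for all points $x$.

\paragraph{Step 4: We have $n_y=6$ for every point $y$.}
Choose a point $x\neq y$, with the sign such that $(x,y)=\frac13$. For $s\in R_y$ and a triangle $\{r_0,r_1,r_2\}\subset R_x$, write $(s,r_i)=\frac13+c_i$. The $c_i$ are integers with sum $-1$, and the projection of $s$ to the plane of the triangle has norm $\frac13(\sum c_i^2-\frac13)$. This norm is $\frac29$, or $\frac89$, or at least $\frac{14}9$.

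Suppose that it exceeds $\frac29$ for some $s$ and some triangle. Since $(s,s)=2$ and $n_x\geq6$, it equals $\frac89$ and $n_x=6$. Then $(s,r_i)=\frac43$ for some $i$. So the projection of $r_i$ to the triangle containing $s$ also has norm greater than $\frac29$, and the same argument gives $n_y=6$.

Otherwise all projections have norm $\frac29$. Let $1\neq g\in P_x$ have weight $m$, so that $6\leq m\leq8$. For $s\in R_y$, the vector $s-gs\in S$ has norm $2m/3$. Hence $m=6$ and $(s,gs)=0$. So $g$ stabilizes no triangle of $R_y$. Therefore $3\mid n_y$, and $n_y=6$.

\paragraph{Step 5: The group $P_x$ is the same for all points of $B$.}
Each $P_x$ is a code of length $6$ and minimal weight $6$, so it has order $3$. These normal subgroups generate an elementary abelian $3$-group $P$. The representation $V\otimes\R$ of $P$ has at most $10$ nontrivial irreducible summands. Choosing a character for each of them identifies $P$ with a code in $\F_3^{10}$, in which $g$ has weight $\frac12\rk N_g$. All nonzero weights are at least $6$.

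Suppose that $P_x\neq P_y$, and put $U=P_xP_y$. For each of the four subgroups $Z\subset U$ of order $3$, let $2m_Z$ be the rank of $(N_U)^Z$, and let $m=\sum m_Z$. Then $\rk N_U=2m$, and the generators of $Z$ have weight $m-m_Z$. By~(\ref{moves}), $P_x$ rotates every triangle of $R_y$ that it stabilizes. So its fixed space in $V_y$ has dimension at most $4$. This says that $m_{P_x}\leq2$, whence $m\leq8$. The four weights have sum $3m$, and we conclude that
\begin{equation}\label{pairs}
\rk N_U=16,\ \hbox{ and all nontrivial elements of $U$ have weight $6$.}
\end{equation}
In particular $P$ is a self-orthogonal code, and its nonzero weights are $6$ or $9$.

Next, let $K=N\cap V_x$ be the coinvariant lattice of $P_x$. It is described by Lemma~\ref{small}(c). We claim that
\begin{equation}\label{faithful}
G/P_x\ \hbox{acts faithfully on $A_K$.}
\end{equation}
Indeed, an element acting trivially on $A_K$ can be multiplied by an element of $P_x$ so as to give an element $g$ acting trivially on $K$. Then $\rk N_g\leq9$. If $g\neq1$, then $\rk N_g=\ell_2(N_g)=8$ by Lemma~\ref{small}(a). This is impossible, because $N_g\otimes\Z_2$ is primitive in the unimodular lattice $K^\perp\otimes\Z_2$ of rank $10$.

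Let $d_x$ be the number of points $y$ with $P_y=P_x$. These points lie in $I(K)$, which $G$ fixes elementwise. Any two points span a nondegenerate plane, and any three span a nondegenerate space of dimension $3$. The Sylow $3$-subgroups of $O_4^\pm(3)$ and $O_3(3)$ have orders $9$ and $3$. So~(\ref{faithful}) gives
\begin{equation}\label{bounds}
|P|\leq27\ \hbox{ if some } d_x\geq2,\qquad |P|\leq9\ \hbox{ if some } d_x\geq3.
\end{equation}

Let $t$ be the number of distinct groups among the $P_x$. By~(\ref{pairs}), their supports are $6$-sets which meet pairwise in $4$ coordinates. Subtract $\frac35(1,\ldots,1)$ from the characteristic vectors of these supports. We get $t$ vectors in a space of dimension $9$, with norms $\frac{12}5$ and mutual inner products $\frac25$. They are linearly independent, so $t\leq9$. There are $10$ points, and hence $|P|\leq27$ by~(\ref{bounds}).

Suppose that $|P|=27$. Each nonzero coordinate is nonzero on exactly $9$ of the $13$ subgroups of order $3$, so the sum of their weights is divisible by $9$. As $9\nmid 13\cdot6$, some subgroup $Z$ has weight $9$. By~(\ref{pairs}), each of the four subgroups of order $9$ containing $Z$ contains at most one of the groups $P_x$. So $t\leq4$ and some $d_x\geq3$, which contradicts~(\ref{bounds}).

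Suppose that $|P|=9$. Then $N_P$ has rank $16$ by~(\ref{pairs}), and $B\subseteq I(N_P)\subseteq A_{N_P}$. By Lemma~\ref{small}(d), the orthogonal complement of $B$ in $A_{N_P}$ is cyclic of order $9$. Such a form has an isotropic subgroup of order $3$, and so has signature $0$. Then $A_{N_P}$ has signature $4$, contradicting Milgram's formula. Thus $|P|=3$.

\paragraph{Step 6: Conclusion.}
The subspace $B$ was arbitrary, and any two non-orthogonal isotropic vectors of $A_N$ lie in such a subspace. Fix $x$ and $K$ as in Step~5. Then $I(K)$ contains $x$ and all isotropic vectors not orthogonal to $x$. These span $A_N$. Hence $A_N\subseteq A_K$, and $\sigma\leq3$.

If $\sigma=3$, then $G=P_x$ by~(\ref{faithful}). So $S=K$, and $F$ is unimodular of rank $10$, contradicting~(\ref{noU}). If $\sigma=2$, then~(\ref{faithful}) embeds $G/P_x$ in $O_2^+(3)\cong2^2$. So $G$ is a subgroup of $D_{12}$ or of $2\times6$. Both lie in $\Alt_7\subset U_4(3)$. By Theorems~\ref{OSthm} and~\ref{torelli}, $G$ is isomorphic to an admissible subgroup of $O_0(N_1)$. This is the final contradiction. \qed

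\section{Surfaces of finite height}\label{height}

Let $X$ have finite height $h$, and let $G$ be a finite group acting symplectically on $X$. We are concerned only with $h$ and the abstract group $G$. After spreading out and specializing to a closed point of the same height, we may therefore assume that $k=\overline{\F}_p$.

We recall some standard facts. For each prime $q\neq p$, the lattice $H_q=H^2(X,\Z_q(1))$ is unimodular of rank $22$ and contains $\NS(X)\otimes\Z_q$ primitively. The group $G$ acts faithfully on it~\cite[Cor.~2.5]{Ogus1}. Crystalline cohomology over the Witt ring $W$ decomposes by slopes as
$$H^2_{\rm cris}(X/W)=C_-\oplus C_0\oplus C_+ .$$
Here $C_-$ is the Dieudonn\'e module of the formal Brauer group, of rank $h$, and $C_+$ is its dual. The summand $C_0$ has slope $1$, is unimodular of rank $22-2h$, and contains $\NS(X)\otimes W$ primitively~\cite{Illusie,NO}. The trace of an automorphism composed with a power of Frobenius is the same in all these cohomology theories~\cite{KM}.

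Let $G_0$ be the kernel of the action of $G$ on $C_-$. We put
$$S=\NS(X)_{G_0}(-1),\qquad r=24-\rk S .$$
Parts (a) and (b) of the next lemma are close to results of~\cite{Jang}, and part (c) to~\cite[Prop.~1.3]{WZ1}. We include the proof.

\begin{lem}\label{slopes}
\begin{itemize}
\itemsep0em
\item[(a)] $G/G_0$ is cyclic of order $p^a$, where $\varphi(p^a)$ divides $h$.
\item[(b)] Let $e\in\Q[G]$ be the central idempotent of the faithful irreducible rational representation of $G/G_0$. Then $e(H_q\otimes\Q)$ has dimension at least $2h$, and $(1-e)(H_q\otimes\Q)\subseteq\NS(X)\otimes\Q_q$.
\item[(c)] $(S,G_0)$ is a Leech pair, and
$$r\geq2h+3,\qquad \ell(S)\leq r-2,\qquad \ell_p(S)\leq r-2-2h.$$
\end{itemize}
\end{lem}
\pf (a) The endomorphism ring of the formal Brauer group is the maximal order in a central division algebra $D$ of dimension $h^2$ over $\Q_p$. The units acting trivially on the tangent space $H^2(X,\mathcal{O}_X)$ form a pro-$p$ group. By Serre duality, $G$ maps into this group. A finite $p$-subgroup of $D^\times$ is cyclic since $p$ is odd, and the degree of the subfield it generates divides $h$.

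(b) The algebra $\Q[G]$ acts on $C_-\otimes\Q$ through the field $\Q(\zeta_{p^a})\subseteq D$. So $e$ is the identity on $(C_-\oplus C_+)\otimes\Q$, which gives the first claim. Choose a finite field over which $X$ and the action are defined. The characteristic polynomial of Frobenius on $(1-e)(H_q\otimes\Q)$ is rational and independent of $q$. Its roots have absolute value $1$ and are units away from $p$. They are units at $p$ as well, because $1-e$ annihilates $C_\pm$. Hence they are roots of unity, and the second claim follows from the Tate conjecture~\cite{NO,MP}.

(c) The lattice $S$ is orthogonal to an invariant ample class. So it is definite and, by Riemann--Roch, has no roots. By (b), $S(-1)\otimes\Z_q$ is the coinvariant lattice of $G_0$ in $H_q$. Comparing ranks, $S(-1)\otimes W$ is the coinvariant lattice in $C_0$. These ambient lattices are unimodular. Thus $G_0$ acts faithfully on $S$ and trivially on $A_S$. The invariant lattices have ranks $r-2$ and $r-2-2h$, and these ranks bound $\ell_q(S)$ and $\ell_p(S)$. The second invariant lattice contains the ample class, so $r-2-2h\geq1$. \qed

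\medskip

By Theorem~\ref{embed}, $S$ is a coinvariant lattice in $\Lambda$ with $\alpha\geq2$. So $\widetilde G_0=O_0(S)$ is a subgroup of $M_{23}$ with $r\geq5$ orbits. We let $\widetilde G_0$ act on $H_2$, trivially on the orthogonal complement of $S$. It is normalized by $G$, and $G\cap\widetilde G_0=G_0$. Thus
$$\widetilde G=\widetilde G_0\,G\subseteq O(H_2)$$
is a finite group containing $G$, and $\widetilde G/\widetilde G_0$ is cyclic of order $p^a$. Two lemmas restrict this extension.

\begin{lem}\label{central}
Assume that $a\geq1$, and let $g\in\widetilde G$ be a $p$-element which generates $\widetilde G/\widetilde G_0$. If $p=3$, then $g$ centralizes no subgroup $2^3$ of $\widetilde G_0$. If $p=5$, then $g$ centralizes no subgroup $2^2$ of $\widetilde G_0$.
\end{lem}
\pf Suppose that $g$ centralizes such a subgroup $E$. Involutions of $M_{23}$ have trace $8$ on $\Lambda$. So for each nontrivial character $\chi$ of $E$, the eigenlattice $\Lambda_\chi\subseteq S$ has rank $16/|E|=p-1$. Its determinant is prime to $p$, since $\Lambda_\chi\otimes\Z_p$ is an orthogonal summand of $\Lambda\otimes\Z_p$.

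A lattice of rank $p-1$ with an isometry of order $p$ is rationally a form ${\rm Tr}(\lambda u\bar v)$ on $\Q(\zeta_p)$ with $\lambda$ real. Its determinant is $p$ times a rational square. Hence $g$ acts trivially on each $\Lambda_\chi$, and so on $\Lambda_E$.

As $g$ has odd order, its coinvariant lattice in $H_2$ is a unimodular summand. This summand is orthogonal to $\Lambda_E$, and it has rank at least $2h\geq4$ by Lemma~\ref{slopes}. Therefore $\ell_2(\Lambda_E)\leq22-\rk\Lambda_E-4$, that is,
$$\rk\Lambda^E-\ell_2(\Lambda_E)\geq6 .$$
But $\Lambda^E$ is entry no.~6 if $E\cong2^3$, and no.~3 if $E\cong2^2$. For these entries the left side is $2$ and $4$ respectively. \qed

\begin{lem}\label{gauss}
Let $p=3$. If $a=1$, then $\widetilde G_0$ is not entry no.~26. If $a=2$, then $\widetilde G_0$ is not entry no.~2.
\end{lem}
\pf In both cases $\widetilde G_0$ is a $2$-group. The table and Lemma~\ref{slopes} give the following data:
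$$\begin{array}{c|cccc}
\hbox{no.} & \varphi(3^a) & r & h & A_S\\ \hline
26 & 2 & 7 & 2 & (\Z/2)^2\times(\Z/4)^2\times\Z/8\\
2 & 6 & 16 & 6 & (\Z/2)^8
\end{array}$$
The dimension of $e(H_q\otimes\Q)$ is a multiple of $\varphi(3^a)$. It is at least $2h$, and less than $r-2$ because of the invariant ample class. So it is equal to $2h$. Hence $\NS(X)$ has rank $22-2h$ and spans $(1-e)(H_q\otimes\Q)$. Its signature is $2h-20\equiv0\pmod8$. It is unimodular at $3$ since $\NS(X)\otimes W=C_0$, and at each $q\geq5$ since $e\in\Z_q[G]$. Thus $A_{\NS(X)}\cong A_T(-1)$, where $T$ is the orthogonal complement of $\NS(X)$ in $H_2$.

Choose $g\in G$ of order $3^a$. It acts trivially on $\NS(X)^{G_0}$, which has rank at most $2$ and contains an invariant ample class. As $g$ has odd order, we get $H_2^{G_0}=T\oplus H_2^G$. So $A_S$ is the product of $A_T$ and a group with at most $1$, respectively $2$, generators. Now $T$ is a module over the unramified ring $\Z_2[\zeta_{3^a}]$. Hence each cyclic factor of $A_T$ occurs with multiplicity divisible by $2$, respectively $6$. In both cases it follows that $|A_T|=64$.

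The sum in Milgram's formula for $\NS(X)$ is therefore $8$. But $g$ fixes no nonzero element of $A_T$, so the sum is congruent to $1$ modulo $3$. This is a contradiction. \qed

\begin{prop}\label{finiteheight}
Either $G$ acts symplectically on the superspecial K3 surface, or $p=3$, $h=2$ and $G$ is isomorphic to $15$, $3\times D_8$ or $3\times D_{10}$.
\end{prop}
\pf We use Theorem~\ref{OSthm} throughout. If $a=0$, then $G$ is a subgroup of $M_{23}$ with at least five orbits, and we are done. So let $a\geq1$. Since $h\leq10$, Lemma~\ref{slopes} shows that $p\leq11$, and that $a=1$ unless $p=3$ and $a=2$.

\smallskip

Let $p\geq5$, so that $r\geq2p+1$. If $p=11$, then $\widetilde G_0=1$ and $G\cong 11\subset M_{11}$. If $p=7$, then $|\widetilde G_0|\leq2$ and $G\subseteq14\subset 2\times L_2(7)\subset2^4{:}\Alt_7$. If $p=5$, the entries with $r\geq11$ and $\alpha\geq2$ are nos.~1--4, with groups $1$, $2$, $2^2$ and $3$. In each case $\widetilde G\cong5\times\widetilde G_0$, and Lemma~\ref{central} excludes $2^2$. So $G$ lies in $10\subset U_3(5)$ or in $15\subset\Alt_8$.

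\smallskip

Let $p=3$ and $a=2$. Then $h=6$ and $r\geq15$. By Lemma~\ref{gauss}, $\widetilde G_0=1$. So $G\cong9\subset U_4(3)$.

\smallskip

Finally let $p=3$ and $a=1$. Then $h\geq2$, so that $r\geq7$, $\alpha\geq2$ and $\ell_3(S)\leq r-6$. Exactly $15$ entries satisfy these conditions, and we go through them. When $3\nmid|\widetilde G_0|$ we have $\widetilde G=\widetilde G_0{:}3$.

We shall use two groups which act on the superspecial surface. One is $\Alt_4\times\Alt_4$, which lies in Mukai's group $\Alt_{4,4}$ (no.~73). It is the semidirect product of $2^4$ with a Sylow $3$-subgroup of ${\rm GL}_4(2)$. The other is the central product $\Gamma={\rm SL}_2(3)\circ{\rm SL}_2(3)$, which is the image of ${\rm SU}_2(3)\times{\rm SU}_2(3)$ in $U_4(3)$.

\begin{itemize}
\itemsep0em
\item Nos.~3, 6, 10: $\widetilde G_0=2^2$, $2^3$, $2^4$. By Lemma~\ref{central}, either $\widetilde G\cong2^2\times3$ or the group $3$ acts faithfully on $\widetilde G_0$. In each case $\widetilde G\subseteq\Alt_4\times\Alt_4$.
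\item No.~4: $\widetilde G_0=3$. Both groups of order $9$ lie in $U_4(3)$.
\item No.~17: $\widetilde G_0=2\times D_8$. This group contains $2^3$ and has no automorphism of order $3$. It is excluded by Lemma~\ref{central}.
\item No.~19: $\widetilde G_0=\Alt_4$. Then $\widetilde G\cong3\times\Alt_4\subset\Alt_4\times\Alt_4$.
\item No.~24: $\widetilde G_0=2^4{:}3$. A Sylow $3$-subgroup of $\widetilde G$ has order $9$, and it acts faithfully on $2^4$ by Lemma~\ref{central}. So $\widetilde G\cong\Alt_4\times\Alt_4$.
\item No.~26 is excluded by Lemma~\ref{gauss}.
\item No.~28: $\widetilde G_0=Q_8\circ Q_8$. It contains $2^3$, so the group $3$ acts faithfully on it. Since $\Gamma$ induces a Sylow $3$-subgroup of ${\rm Aut}(Q_8\circ Q_8)$, we get $\widetilde G\subseteq\Gamma$.
\item No.~31: $\widetilde G_0=Q_8$. Then $\widetilde G$ is $3\times Q_8$ or ${\rm SL}_2(3)$, and both lie in $\Gamma$.
\item Nos.~1, 2, 9, 13, 20: $\widetilde G_0=1$, $2$, $4$, $D_8$, $D_{10}$. None has an automorphism of order $3$, so $\widetilde G\cong3\times\widetilde G_0$.
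\end{itemize}

In the last case $G$ is a subgroup of $3\times D_8$ or $3\times D_{10}$. Apart from the three groups in the statement, each such subgroup lies in one of $12$, $2\times6$, $D_8$ and $D_{10}$, and hence in $U_4(3)$. For the three remaining groups, $\widetilde G_0$ is no.~13 or no.~20, so that $r\leq9$. As $h$ is even and $2h+3\leq r$, we get $h=2$. \qed

\section{The groups}\label{final}

It remains to realize the groups of Theorem~\ref{main}(b).

\begin{prop}\label{examples}
In characteristic $3$, the groups $3\times D_8$ and $3\times D_{10}$ act symplectically on K3 surfaces. Neither $15$ nor $3\times D_8$ acts symplectically on the superspecial surface.
\end{prop}
\pf For $n=4$ and $n=5$, consider the Weierstrass model
$$y^2=x^3-t^4x+t^{6-n}+t^{6+n},$$
with coefficients in $\mathcal{O}(8)$ and $\mathcal{O}(12)$. Its discriminant is $t^{12}$, and the equation has the same form at $t=\infty$. Over $t=0$ and $t=\infty$ the surface is smooth if $n=5$, and has one singularity of type ${\sf A}_2$ each if $n=4$. Its minimal resolution $X_n$ is therefore a K3 surface.

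In the coordinates $u=x/t^2$ and $v=y/t^3$, the equation and the $2$-form become
$$v^2=u^3-u+t^n+t^{-n},\qquad \frac{du\wedge dt}{tv}.$$
Both are preserved by the three maps
$$u\mapsto u+1,\qquad t\mapsto\zeta_nt,\qquad (t,v)\mapsto(t^{-1},-v).$$
These are automorphisms of the minimal surface $X_n$, and they generate $3\times D_{2n}$.

For the second claim we use Theorem~\ref{OSthm} and~\cite{Atlas}. The group $U_4(3)$ has no element of order $15$, and the other two superspecial groups for $p=3$ have orders $1152$ and $576$. This excludes $15$. The group $3\times D_8$ has an element of order $12$, so it does not lie in $M_{23}$. The centralizers of elements of order $3$ in $U_4(3)$ are $3^{1+4}{:}{\rm SL}_2(3)$ and groups of orders $972$ and $81$. None of them contains $D_8$. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{main}:\ } A finite group acting symplectically on a supersingular surface satisfies (a) by Theorem~\ref{descent}. One acting on a surface of finite height satisfies (a) or (b) by Proposition~\ref{finiteheight}. Since $15\subset3\times D_{10}$, Proposition~\ref{examples} shows that all three groups in (b) occur and that none of them satisfies (a). By Theorem~\ref{descent} and Proposition~\ref{finiteheight}, they act only on surfaces of height $2$. \qed

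\medskip

Corollary~\ref{list} now follows from Theorem~\ref{OSthm}. Table~\ref{groups} covers all odd characteristics in which wild actions exist. For $p\geq13$ the groups are given by~\cite[Thm.~1.1]{OS}.

\begin{table}[ht]
\caption{The finite groups acting symplectically on a K3 surface in characteristic $p$ are the subgroups of the groups in row $p$. The middle column is from~\cite{OS}, where $\mathfrak{S}_{m,n}=\mathfrak{S}_m\times\mathfrak{S}_n$ and $\Alt_{m,n}=\mathfrak{S}_{m,n}\cap\Alt_{m+n}$.}\label{groups}
$$\begin{array}{r|l|l}
p & \hbox{superspecial surface} & \hbox{further groups}\\ \hline
3 & U_4(3),\ \ 2^2.\Alt_{4,4},\ \ 2^4{:}\mathfrak{S}_{3,3} & 3\times D_8,\ \ 3\times D_{10}\\
5 & U_3(5),\ \ \Alt_8,\ \ 2^4{:}(3\times\Alt_5){:}2 & \hbox{none}\\
7 & M_{21}.2_2,\ \ 2^4{:}\Alt_7 & \hbox{none}\\
11 & M_{22},\ \ M_{11},\ \ 2^4{:}\mathfrak{S}_{3,3} & \hbox{none}
\end{array}$$
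\end{table}

\paragraph{Characteristic two.}
We do not expect Theorem~\ref{descent} to hold for $p=2$. Entry no.~100 of~\cite{HM} is a group $G$ of order $2^{11}\cdot15$ whose fixed-point lattice has rank $4$ and genus $2_{\rm II}^{-4}5^{-1}$. Glue $\Lambda_G$, along the $5$-part of its discriminant group, to the even binary lattice of determinant $-5$. Up to sign, the result is the supersingular K3 lattice of Artin invariant $2$ in characteristic $2$, and $G$ acts admissibly on it. By~\cite[Thm.~1.2]{OS}, however, no group of order divisible by $2^8$ acts symplectically on the superspecial surface in that characteristic.

\end{document}
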